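\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{DEF}[TEO]{Definition}
\newtheorem{COR}[TEO]{Corollary}
\newtheorem{defa}{Definition}
\newenvironment{pf}[1][]{\par\noindent{\bf Proof#1.} }{\hfill$\Box$\par\medskip}

\newcommand\Oh{{\mathcal O}}
\newcommand\sI{{\mathcal I}}
\newcommand\sF{{\mathcal F}}
\newcommand\sN{{\mathcal N}}
\newcommand\sP{{\mathcal P}}
\newcommand\om{\omega}
\newcommand\proj{\mathbb P}
\newcommand\Ka{\mathbb K}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Sym{\operatorname{Sym}}

\begin{document}

\title{Petri's theorem and the Koszul property\\ for reducible and non-reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a Gorenstein curve of genus $g\geq4$, possibly reducible or non-reduced, in any characteristic. We prove that if $C$ is $4$-connected and not hyperelliptic, then its canonical ring is a Koszul algebra unless $C$ is trigonal or a plane quintic. In these two cases the canonical ideal needs exactly $g-3$ cubic generators. The same holds if $C$ is $3$-connected and every decomposition with intersection number $3$ cuts off a line.

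For reduced curves these conditions are also necessary. As a further application, every reduced quadratic Gorenstein algebra of regularity $3$ is Koszul.

\medskip\noindent
{\bf Keywords:} Gorenstein curve, canonical ring, Petri's theorem, Koszul algebra.

\noindent
{\bf Mathematics Subject Classification (2020):} 14H20, 14H51, 13D02, 16S37.
\end{abstract}

\section{Introduction}

Let $C$ be a projective Gorenstein curve of arithmetic genus $g$, for instance any effective divisor on a smooth projective surface. This paper concerns the generators and the relations of the canonical ring
$$R(C,\om_C)=\bigoplus_{k\geq0}H^0(C,\om_C^{\otimes k}).$$
Reducible and non-reduced curves have to be allowed if one wants to treat all the fibres of a fibration, or all the members of a linear system on a surface.

For a smooth non-hyperelliptic curve of genus $g\geq4$ there are three theorems of increasing strength. By Noether's theorem the ring is generated in degree $1$. By the theorem of Enriques, Babbage and Petri its relations are generated in degree $2$, unless the curve is trigonal or a plane quintic (see \cite{SD}). With the same exceptions the ring is {\em Koszul}, that is, the ground field has a linear free resolution over it \cite{VF,Po,PP}.

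Noether's theorem has been extended under hypotheses of numerical connectedness. Franciosi \cite[Thm.~1.1]{Fr} proved it for even $4$-connected curves on a smooth surface. Franciosi and Tenni \cite{FT} then proved it for $3$-connected curves which lie on a smooth surface or are reduced with planar singularities. Less is available on the relations. Schreyer \cite{Sch} extended Petri's analysis to canonical curves with a simple $(g-2)$-secant, which a reducible curve need not have. Graph curves are treated in \cite{BE}, and some classes of stable curves in \cite{Do}. For integral curves see also \cite{FGMS} and its references.

Here we extend all three theorems, with no assumption on the components, on their multiplicities or on the embedding dimension. For a proper subcurve $B\subset C$ with residual subcurve $B'$ (see \S2.1) put
$$B\cdot B'=\deg({\om_C}_{|B})-(2p_a(B)-2).$$
On a smooth surface $B'=C-B$ and this is the intersection number. We call $C$ {\em $m$-connected} if $B\cdot B'\geq m$ for every proper subcurve $B$.

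\begin{defa}
A Gorenstein curve is {\em essentially $4$-connected} if it is $3$-connected and $B\cdot B'=3$ occurs only when $p_a(B)=0$ or $p_a(B')=0$.
\end{defa}

Thus a decomposition with $B\cdot B'=3$ is allowed when one side has canonical degree $1$, that is, when it is a line of the canonical model. Every $4$-connected curve qualifies, in particular every $3$-connected canonical divisor of a smooth surface.

A curve is {\em honestly hyperelliptic} if it has a finite morphism of degree $2$ to $\proj^1$. A $3$-connected curve which is not honestly hyperelliptic is embedded in $\proj^{g-1}$ by $\om_C$ \cite{CFHR}, and we write $I_C$ for its ideal. We call such a curve {\em trigonal} if some line meets it in a finite scheme of length $3$. For smooth curves of genus $\geq 4$ this is the usual notion. Our main result is the following.

\begin{TEO}\label{main}
Let $C$ be an essentially $4$-connected Gorenstein curve of genus $g\geq3$ which is not honestly hyperelliptic. Then $R(C,\om_C)$ is generated in degree $1$. If $g\geq4$, moreover:
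\begin{enumerate}
\item[(i)] If $C$ is neither trigonal nor isomorphic to a plane quintic, then $R(C,\om_C)$ is Koszul. In particular $I_C$ is generated by $\binom{g-2}{2}$ quadrics.
\item[(ii)] Otherwise $I_C$ is minimally generated by $\binom{g-2}{2}$ quadrics and $g-3$ cubics, and the quadrics cut out an integral surface of degree $g-2$.
\end{enumerate}
\end{TEO}

For curves on a smooth surface the first assertion is contained in \cite{FT}. The point of the theorem is (i) and (ii), which apply in particular to all the curves of genus $\geq4$ in \cite[Thm.~1.1]{Fr}.

The proof does not argue by induction on the components. Connectedness says that the canonical ring has no large spaces of linear forms with zero product. We show that, apart from the exceptions in (ii), this property survives in an Artinian reduction, where it forces the Koszul property. Several ideas come from earlier work. The use of Hopf's lemma is modelled on the classical proof of Clifford's theorem (see \cite{Ei} for $1$-generic matrices). The argument of \S4 adapts Butler's method \cite{Bu}, a slope inequality inherited by syzygies, and it extends the use of pairs of linear zero divisors in \cite{CRV,HS}. The link between trigonal curves and Fermat cubics, which appears here as an orthogonal basis, is in \cite{DZ} for smooth curves.

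For reduced curves, in particular for stable curves, the hypotheses are optimal. We call a graded algebra {\em quadratic} if it is generated in degree $1$ with relations generated in degree $2$.

\begin{TEO}\label{reduced}
Let $C$ be a connected reduced Gorenstein curve of genus $g\geq4$ with $\om_C$ ample. The following are equivalent:
\begin{enumerate}
\item[(a)] $R(C,\om_C)$ is Koszul;
\item[(b)] $R(C,\om_C)$ is quadratic;
\item[(c)] $C$ is essentially $4$-connected, and it is not honestly hyperelliptic, trigonal or isomorphic to a plane quintic.
\end{enumerate}
\end{TEO}

Conca, Rossi and Valla \cite[6.10]{CRV} asked whether quadratic Gorenstein algebras of Castelnuovo--Mumford regularity $3$ are Koszul. Mastroeni, Schenck and Stillman \cite{MSS} found non-reduced counterexamples. Our method shows that nilpotents are unavoidable.

\begin{COR}\label{crv}
Every reduced quadratic Gorenstein algebra of regularity $3$ over an algebraically closed field is Koszul.
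\end{COR}

In \S2 we fix the notation and introduce a stability condition for graded algebras. In \S3 we study matrices of linear forms, and in \S4 we prove a criterion for the Koszul property. Theorem~\ref{main} is proved in \S5. In \S6 we prove Theorem~\ref{reduced} and Corollary~\ref{crv} and discuss the curves which are not covered.

\section{Notation and preliminary results}

\subsection{Notation}

The ground field $\Ka$ is algebraically closed, of any characteristic. A {\em curve} is a nonempty projective Cohen--Macaulay scheme of pure dimension $1$. A {\em subcurve} is a closed subscheme which is a curve.

Let $C$ be Gorenstein and let $B\subsetneq C$ be a subcurve. The {\em residual} subcurve $B'$ is defined by the ideal $\Ann\sI_B$. By duality $B''=B$ and $\om_B=\sI_{B'}\om_C$. Write $\deg B=\deg({\om_C}_{|B})$. The function $\delta(\sF)=\chi(\sF)+\chi(\sF\otimes\om_C)$ is additive on coherent sheaves, and $\delta(\Oh_B)=B\cdot B'$. The sequence $0\to\om_{B'}\to\om_C\to{\om_C}_{|B}\to0$ gives
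\begin{equation}\label{genus}
g=p_a(B)+p_a(B')+B\cdot B'-1 .
\end{equation}
Hence $B\cdot B'=B'\cdot B$ and $\deg B+\deg B'=2g-2$.

In \cite[Def.~3.1]{CFHR} connectedness is tested only on generically Gorenstein subcurves, whereas we test it on all subcurves. The two notions agree if $C$ is reduced or lies on a smooth surface, and ours always implies theirs.

\begin{TEO}[{\cite[Thms.~3.3, 3.6]{CFHR}}]\label{cfhr}
If $C$ is a $3$-connected Gorenstein curve, then $h^0(\Oh_C)=1$, and either $\om_C$ is very ample or $C$ is honestly hyperelliptic.
\end{TEO}

\subsection{Algebras of canonical type}

All algebras are commutative, finitely generated and nonnegatively graded, with $R_0=\Ka$. They are not assumed to be generated in degree $1$.

We say that $R$ is of {\em canonical type} if it is Gorenstein of dimension $d\leq2$ and there is a subspace $U\subset R_1$, spanned by a regular sequence of length $d$, such that the {\em Artinian reduction} $A=R/UR$ has Hilbert function $(1,n,n,1)$ with $n\geq2$. A general $U$ of dimension $d$ then has this property, and the pairings $A_k\times A_{3-k}\to A_3\cong\Ka$ are perfect.

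If $z\in R_1$ is a nonzerodivisor, $R/zR$ is of canonical type with the same $n$. It is generated in degree $1$ if and only if $R$ is. In that case the two algebras have the same graded Betti numbers, and one is Koszul if and only if the other is \cite{BF}.

\begin{LEM}\label{type}
Let $C$ be a Gorenstein curve of genus $g\geq4$ with $h^0(\Oh_C)=1$ and $\om_C$ very ample. Then $R=R(C,\om_C)$ is of canonical type, with $d=2$ and $n=g-2$.
\end{LEM}
\begin{pf}
A general pencil $U\subset R_1$ defines a finite flat morphism $\pi\colon C\to\proj^1$. If $s\in H^0(\om_C^{-k})$ with $k>0$ and $0\neq z\in U$, then $sz^k$ is a constant which vanishes somewhere, so $s=0$. Thus $R=\bigoplus_{k\in\mathbb Z}H^0((\pi_*\Oh_C)(k))$, which is free over $\Ka[U]$. Duality for $\pi$ gives $\Hom_{\Ka[U]}(R,\Ka[U])\cong R(3)$, so $R$ is Gorenstein. By Riemann--Roch its Hilbert function is $1,g,3g-3,5g-5,\dots$, with second difference $(1,g-2,g-2,1)$.
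\end{pf}

Let $R$ be of canonical type. The multiplicity $e(M)$ of a finite graded $R$-module is its rank over $\Ka[U]$. It is additive and independent of $U$, and $e(R)=2n+2$. For a subspace $\Phi\subset R_1$ we put $e(\Phi)=e(\Phi R)$. Since $R$ is isomorphic to a shift of its $\Ka[U]$-dual, {\em the images of a homogeneous matrix over $R$ and of its transpose have the same multiplicity}. In particular
\begin{equation}\label{ann}
e(\Phi)=e(R/\Ann\Phi).
\end{equation}

\subsection{Critical pairs and stability}

\begin{DEF}
Let $R$ be of canonical type. A {\em critical pair} is a pair of nonzero subspaces $P,N\subset R_1$ with $PN=0$ and $\dim P+\dim N\geq n$. The algebra $R$ is {\em stable} if
$$e(\Phi)\geq\min\{2\dim\Phi+2,\ 2n+1\}\qquad\text{for every nonzero subspace }\Phi\subset R_1.$$
\end{DEF}

A critical pair can always be shrunk to one with $\dim P+\dim N=n$.

\begin{LEM}\label{pairs}
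Let $R$ be of canonical type.
\begin{enumerate}
\item[(i)] If $R$ is stable, it has no critical pair.
\item[(ii)] If $d=1$ and $R$ has no critical pair, then $R$ is stable.
\item[(iii)] If $d=1$ and $R$ is not generated in degree $1$, it has a critical pair with $\dim P+\dim N=n+1$.
\end{enumerate}
\end{LEM}
\begin{pf}
(i) Let $P,N\neq0$ and $PN=0$. By (\ref{ann}), $e(P)+e(N)\leq2n+2$. Both terms are at least $4$, hence both are less than $2n+1$. Stability now gives $2\dim P+2\dim N+4\leq2n+2$.

For the other two parts let $z\in R_1$ be a nonzerodivisor and put $\Lambda=R/(z-1)$. Each $R_k$ injects into $\Lambda$, and the images $\Lambda_k$ form a filtration with associated graded algebra $R/zR$. Let $\lambda$ be a linear form on $\Lambda$ with kernel $\Lambda_2$. The pairing $\lambda(ff')$ is nondegenerate because $R/zR$ is Gorenstein. The subspace $W=\Lambda_1$ is isotropic of dimension $n+1$, so $W=W^\perp$.

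(ii) Let $0\neq\Phi\subset W$ have dimension $p$. Suppose that $\ell=e(\Phi)=\dim\Phi\Lambda$ satisfies $\ell\leq2p+1$ and $\ell\leq2n$. The space $N=W\cap\Ann\Phi=(W+\Phi\Lambda)^\perp$ has dimension $q\geq n+1+p-\ell$. Hence $p+q\geq n$ and $2q\geq(2n-\ell)+(2p+1-\ell)+1>0$. So $(\Phi,N)$ is critical.

(iii) In an Artinian reduction $A_3=A_1A_2$, so the hypothesis means that $W^2\subsetneq\Lambda_2$. Choose a nonconstant $f\in(W^2)^\perp$. Then $fW\subset W^\perp=W$. After subtracting a constant from $f$ we may assume that $N=\ker(f\colon W\to W)$ is nonzero. Take $P=fW$, which contains $f\neq0$.
\end{pf}

The next lemma is the known fact that a direct sum of cubic forms has a cubic apolar generator (see \cite{BBKT}).

\begin{LEM}\label{sum}
An algebra of canonical type which has a critical pair with $P\cap N=0$ is not quadratic.
\end{LEM}
\begin{pf}
Shrinking the pair and taking a general Artinian reduction $A$, we get $A_1=P\oplus N$. Let $f+f'$ be a relation with $f\in\Sym^2P$ and $f'\in\Sym^2N$. The class of $f$ in $A_2$ is killed by both $N$ and $P$, so it is zero. Thus the quadratic relations are spanned by $PN$, by relations in $\Sym^2P$ and by relations in $\Sym^2N$. If $A$ were quadratic we would have $A_3=P^3\oplus N^3$. But $P^3=PA_2$ and $N^3=NA_2$ would both be nonzero, whereas $\dim A_3=1$.
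\end{pf}

\section{Matrices of linear forms}

In this section $R$ is of canonical type. A {\em matrix} is a bilinear map $\mu\colon X\times Y\to R_1$, where $X,Y$ are nonzero vector spaces of finite dimension. We say that $\mu$ is
\begin{itemize}
\item {\em nondegenerate} if $\mu(x,Y)\neq0$ and $\mu(X,y)\neq0$ for all nonzero $x,y$;
\item {\em $1$-generic} if $\mu(x,y)\neq0$ for all nonzero $x,y$;
\item {\em of rank one} if $\mu(x,y)\mu(x',y')=\mu(x,y')\mu(x',y)$ in $R$ for all $x,x',y,y'$.
\end{itemize}
Let $D_\mu$ be the image of the map $X\otimes R\to Y^*\otimes R(1)$ defined by $\mu$, and put $e(\mu)=e(D_\mu)$. Here $\proj(X)$ denotes the space of lines in $X$.

\begin{LEM}\label{hopf}
If $\mu$ is $1$-generic and $(x,y)$ is general, then $\mu(X,y)+\mu(x,Y)$ has dimension $\dim X+\dim Y-1$.
\end{LEM}
\begin{pf}
The induced morphism $\proj(X)\times\proj(Y)\to\proj(R_1)$ is finite, since $\Oh(1,1)$ is ample. Put $h=\dim X+\dim Y$. Let $F$ be the variety of quadruples $(x,y,x',y')$ of nonzero vectors with $\mu(x,y')=\mu(x',y)$. By finiteness, the projection of $F$ to $(x,y')$ has fibres of dimension $1$, so $\dim F=h+1$. The fibre of $F$ over $(x,y)$ is isomorphic to $(\mu(X,y)\cap\mu(x,Y))\setminus\{0\}$. Hence this intersection has dimension $1$ for general $(x,y)$.
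\end{pf}

\begin{PROP}\label{blocks}
Let $\mu$ be nondegenerate. There are nonzero subspaces $\Phi_1,\dots,\Phi_s$ of the span of the values of $\mu$ such that
$$\sum_i(\dim\Phi_i+1)=\dim X+\dim Y,\qquad\sum_ie(\Phi_i)\leq e(\mu),$$
and such that $s\geq2$ if $\mu$ is not $1$-generic.
\end{PROP}
\begin{pf}
Suppose first that $\mu$ is $1$-generic. Choose $(x,y)$ general and put $\Phi'=\mu(X,y)$, $\Phi''=\mu(x,Y)$ and $v=\mu(x,y)$. Evaluation at $y$ maps $D_\mu$ onto $\Phi'R$. The submodule generated by the image of $x$ has multiplicity $e(\Phi'')$, by transposition, and is mapped onto $vR$. Comparing the kernels of these two surjections, and using $vR\subset\Phi'R\cap\Phi''R$, we get
$$e(\mu)\geq e(\Phi')+e(\Phi'')-e(vR)\geq e(\Phi'+\Phi'').$$
By Lemma~\ref{hopf} we can take $s=1$ and $\Phi_1=\Phi'+\Phi''$.

Otherwise choose $x\neq0$ such that $Y'=\{y:\mu(x,y)=0\}$ is nonzero, and put $X'=\{x':\mu(x',Y')=0\}$. These are nonzero proper subspaces, and each is the annihilator of the other. So $\mu$ induces nondegenerate matrices $\mu'$ on $X'\times(Y/Y')$ and $\mu''$ on $(X/X')\times Y'$. The kernel of the surjection $D_\mu\to D_{\mu''}$ contains $D_{\mu'}$. Thus $e(\mu)\geq e(\mu')+e(\mu'')$, and we conclude by induction on $\dim X+\dim Y$.
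\end{pf}

The next two propositions describe what happens when a hyperplane section of a stable algebra has a critical pair.

\begin{PROP}\label{lift}
Let $R$ be stable and let $z\in R_1$ be a nonzerodivisor. If $R/zR$ has a critical pair with dimensions $p,q$, then $R$ has a $1$-generic matrix of rank one with $\dim X=p+1$ and $\dim Y=q+1$.
\end{PROP}
\begin{pf}
Let $X,Y\subset R_1$ be the preimages of the two subspaces. Then $XY\subset zR_1$, and $\mu(x,y)=xy/z$ is a matrix of rank one. It is nondegenerate because $z\in X\cap Y$. The map defined by $z\mu$ factors through a free module of rank $1$, so $e(\mu)\leq2n+2$.

If $\mu$ is not $1$-generic, take $\Phi_1,\dots,\Phi_s$ as in Proposition~\ref{blocks}, with $s\geq2$. Each $e(\Phi_i)$ is at least $4$, hence each is less than $2n+1$. Stability gives
$$2n+2\geq\sum_i(2\dim\Phi_i+2)=2(p+q+2)\geq2n+4,$$
a contradiction.
\end{pf}

A basis $a_1,\dots,a_m$ of the degree $1$ part of an algebra is {\em orthogonal} if $a_ia_j=0$ for all $i\neq j$.

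\begin{PROP}\label{orth}
Let $\mu$ be a $1$-generic matrix of rank one with $\dim X=p+1\geq2$ and $\dim Y=q+1\geq2$. Assume that $u=\dim R_1-p-q$ is $1$ or $2$. Let $U\subset R_1$ be a general subspace of dimension $u$ and put $T=R/UR$. If no nonzero element of $T_1$ is annihilated by $T_1^2$, then $T_1$ has an orthogonal basis.
\end{PROP}
\begin{pf}
Put $m=p+q$. The variety $F$ of triples $([x],[y],U)$ with $\mu(x,y)\in U$ is irreducible. Its dimension is $um$, which is that of the Grassmannian of subspaces $U$. We claim that a general triple satisfies:
\begin{enumerate}
\item[(a)] $\mu(X,y)+\mu(x,Y)+U=R_1$;
\item[(b)] if $\mu(X,y')\subset\mu(X,y)+U$, then $y'\in\Ka y$.
\end{enumerate}
Condition (a) follows from Lemma~\ref{hopf}. The same lemma, applied to $X\times\langle y,y'\rangle$, shows that $\mu(X,y')\not\subset\mu(X,y)$ for $y'\notin\Ka y$. This proves (b) if $u=1$. If $u=2$, then $\mu(X,y)+U$ is a general point of $\proj(R_1/\mu(X,y))\cong\proj^q$. A vector $y'$ violating (b) determines this point, and does so through its class in $\proj(Y/\Ka y)\cong\proj^{q-1}$. So (b) holds in this case too.

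Therefore, for general $U$, every point of $F$ over $U$ satisfies (a) and (b). These points are the common zeros of $m$ forms of bidegree $(1,1)$ on $\proj^p\times\proj^q$, and (a) says that the intersection is transverse. So there are exactly $\binom mp$ of them.

For each such point let $P,N\subset T_1$ be the images of $\mu(X,y)$ and $\mu(x,Y)$. By (a) we have $T_1=P\oplus N$ and $\dim P=p$. Since $\mu$ has rank one, $PN=0$. Two points with the same $P$ have the same $[y]$ by (b). They then have the same $[x]$, because $U\cap\mu(X,y)$ has dimension $1$.

Projecting onto $P$ along $N$, we obtain $\binom mp$ distinct idempotents $\pi$ of rank $p$ on $T_1$, each satisfying $\pi(a)b=a\pi(b)$. For two of them and $a,b,c\in T_1$ we have
$$\pi\pi'(a)\,b\,c=a\,\pi(b)\,\pi'(c)=\pi'\pi(a)\,b\,c .$$
By hypothesis they commute, so they are all diagonal in some basis $a_1,\dots,a_m$. By their number, every diagonal idempotent of rank $p$ occurs. Given $i\neq j$, one of them fixes $a_i$ and kills $a_j$. Hence $a_ia_j=0$.
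\end{pf}

\section{A criterion for the Koszul property}

\begin{PROP}\label{artin}
An Artinian algebra $A$ of canonical type with no critical pair is generated in degree $1$ and Koszul.
\end{PROP}
\begin{pf}
For $\Phi\subset A_1$ let $\Phi^\circ=\{a\in A_1:a\Phi=0\}$. Under the duality between $A_1$ and $A_2$ it is the orthogonal of $\Phi A_1$, so $\dim\Phi A_1=n-\dim\Phi^\circ$. Since $(A_1,A_1^\circ)$ is not critical, $A_1^\circ=0$, and $A$ is generated in degree $1$.

As $n\geq2$, the determinant of $a\colon A_1\to A_2$ vanishes for some nonzero $a\in A_1$. So there are nonzero subspaces $P,N\subset A_1$ with $PN=0$. Choose them with $\dim P+\dim N=n-c$ as large as possible. Then $c\geq1$, $N=P^\circ$ and $P=N^\circ$. For $0\neq\Phi\subset P$, maximality gives $\dim\Phi A_1\geq\dim\Phi+c$, with equality for $\Phi=P$. Hence
\begin{equation}\label{c}
e(\Phi)\geq2\dim\Phi+c+1\qquad(0\neq\Phi\subset P).
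\end{equation}

Put $T=A/NA$ and $T'=A/PA$. Then $T_3=0$ and $T_2^*=P$. For a graded module write $\chi(M)=\sum(-1)^k\dim M_k$. The $T$-module $H=(PA)(1)$ is generated in degree $0$, has its socle in degree $2$, and satisfies $\chi(H)=1-c$.

\medskip\noindent
{\bf Step 1:} {\em If $D\neq0$ is a finite graded $T$-module generated in degree $0$ with socle in degree $2$, then $\chi(D)\leq1-c$.}

Define $\mu\colon D_0\times D_2^*\to T_2^*=P$ by $\mu(x,y)(t)=y(tx)$. This matrix is nondegenerate. The $A$-linear map
$$D\longrightarrow\Hom_\Ka(A,D_2)\cong D_2\otimes A(1),\qquad v\longmapsto\bigl(a\mapsto(av)_2\bigr),$$
is injective on the socle, hence injective, and its image is $D_\mu$. Proposition~\ref{blocks} and (\ref{c}) give
$$\dim D=e(\mu)\geq2(\dim D_0+\dim D_2)+c-1,$$
which is the claim.

\medskip\noindent
{\bf Step 2:} {\em The modules $\Ka$ and $H$ have linear resolutions over $T$.}

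Let $\sP$ be the class of finite $T$-modules $M=M_0\oplus M_1$ all of whose graded quotients have $\chi\geq0$. It contains $\Ka$, and its members are generated in degree $0$. Let $M\in\sP$ or $M=H$, and put $\Omega=\ker(M_0\otimes T\to M)$, a module in degrees $1$ and $2$. It suffices to show that $\Omega(1)\in\sP$.

If not, $\Omega$ has a graded quotient $Q$ with $\chi(Q)>0$. Dividing by the degree $1$ part of its socle, we may assume that the socle of $Q$ is $Q_2$. Push out along $\Omega\to Q$ to get an extension $0\to Q\to E\to M\to0$, where $E$ is a quotient of $M_0\otimes T$. Let $K$ be the largest graded submodule of $E$ with $K_2=0$. Then $K\cap Q=0$, so $K$ embeds in $M$. The module $D=E/K$ satisfies the hypotheses of Step 1, whence
$$\chi(Q)=\chi(D)-\chi(M/K)\leq1-c-\chi(M/K).$$
If $M\in\sP$, the right side is at most $0$. If $M=H$, then $K=0$ because the socle of $H$ lies in degree $2$, and the right side equals $0$. In both cases we have a contradiction.

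By symmetry, $\Ka$ and $H'=(NA)(1)$ have linear resolutions over $T'$.

\medskip\noindent
{\bf Step 3:} {\em The module $\Ka$ has a linear resolution over $A$.}

Say that an $A$-module $M$ is {\em $r$-linear} if $\Tor_i^A(M,\Ka)$ is concentrated in degree $i$ for all $i\leq r$. If $T$ is $r$-linear, so is every module $M$ with a linear $T$-free resolution $F_\bullet$. This follows from the spectral sequence $\Tor_j^A(F_i,\Ka)\Rightarrow\Tor_{i+j}^A(M,\Ka)$. The same holds for $T'$.

Now $T$ and $T'$ are $0$-linear. If both are $r$-linear, so are $H$ and $H'$ by Step 2. The sequences
$$0\to H(-1)\to A\to T'\to0,\qquad0\to H'(-1)\to A\to T\to0$$
then show that $T$ and $T'$ are $(r+1)$-linear. So $T$, and with it $\Ka$, is $r$-linear for every $r$.
\end{pf}

\begin{TEO}\label{dich}
Let $R$ be a stable algebra of canonical type of dimension $d\in\{1,2\}$, generated in degree $1$. Then either $R$ is Koszul, or it has an Artinian reduction $A$ such that $A_1$ has an orthogonal basis.
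\end{TEO}
\begin{pf}
Let $z\in R_1$ be a nonzerodivisor. Suppose that $R/zR$ has a critical pair. We may take $p+q=n$ and apply Propositions~\ref{lift} and~\ref{orth}, with $u=d$. The last hypothesis of Proposition~\ref{orth} holds because $A_1^2=A_2$ in every Artinian reduction. We obtain the second alternative.

Suppose that $R/zR$ has no critical pair. If $d=1$, it is Koszul by Proposition~\ref{artin}. If $d=2$, it is stable by Lemma~\ref{pairs}(ii), and we apply the case $d=1$ to it.
\end{pf}

\section{The canonical ring of an essentially $4$-connected curve}

We first translate connectedness into stability.

\begin{LEM}\label{h0}
Let $C$ be a $3$-connected Gorenstein curve and $B$ a proper subcurve. Then $B\cdot B'\geq2h^0(\Oh_B)+1$, and equality implies $h^0(\Oh_B)=1$.
\end{LEM}
\begin{pf}
We use Noetherian induction on $B$. The case $h^0(\Oh_B)=1$ is the hypothesis. Otherwise there are nonzero $f,f'\in H^0(\Oh_B)$ with $ff'=0$. Then $f\Oh_B\cong\Oh_{B_1}$ for a subcurve $B_1\subsetneq B$. The sheaf $\Oh_B/f\Oh_B$ surjects onto $f'\Oh_B$, so its support has dimension $1$. Let $\ell$ be the length of its maximal subsheaf of finite length. The quotient by this subsheaf is $\Oh_{B_2}$ for a subcurve $B_2\subsetneq B$. By induction
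\begin{align*}
B\cdot B'&=\delta(\Oh_{B_1})+2\ell+\delta(\Oh_{B_2})\\
&\geq2\bigl(h^0(\Oh_{B_1})+\ell+h^0(\Oh_{B_2})\bigr)+2\geq2h^0(\Oh_B)+2 .
\end{align*}
\end{pf}

\begin{PROP}\label{stable}
If $C$ is as in Theorem~\ref{main} and $g\geq4$, then $R(C,\om_C)$ is a stable algebra of canonical type.
\end{PROP}
\begin{pf}
It is of canonical type by Theorem~\ref{cfhr} and Lemma~\ref{type}. Let $0\neq\Phi\subset H^0(\om_C)$ and let $B$ be the subscheme defined by the annihilator of $\Phi$. It is a subcurve, because $\Oh_B$ embeds in $\Phi^*\otimes\om_C$. We have $\Phi\subset H^0(\om_B)$, and $e(\Phi)=\deg B$ by (\ref{ann}). If $B=C$, then $e(\Phi)=2n+2$. Otherwise
$$\deg B=2h^0(\om_B)+B\cdot B'-2h^0(\Oh_B).$$
By Lemma~\ref{h0} this is at least $2\dim\Phi+2$, unless $B\cdot B'=3$ and $h^0(\Oh_B)=1$. In that case $p_a(B)=h^0(\om_B)>0$, so $p_a(B')=0$. Then $\deg B'=1$ and $\deg B=2n+1$.
\end{pf}

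\begin{pf}[ of Theorem~\ref{main}]
By Theorem~\ref{cfhr}, $\om_C$ is very ample. If $g=3$, then $C$ is a plane quartic and the claim is clear. Assume $g\geq4$ and put $R=R(C,\om_C)$ and $n=g-2$. By Proposition~\ref{stable}, $R$ is stable.

\medskip\noindent
{\bf Step 1:} {\em $R$ is generated in degree $1$.}

Suppose not. Apply Lemma~\ref{pairs}(iii) to a hyperplane section, and then Proposition~\ref{lift}. We get a $1$-generic matrix of rank one with $p+q=n+1$. For general $z\in R_1$ the algebra $T=R/zR$ has a linear nonzerodivisor, so Proposition~\ref{orth} applies with $u=1$ and gives an orthogonal basis of $T_1$. The divisor of $z$ has length $2n+2$ and is embedded in $\proj^n$ by $T_1$. But it lies in the scheme $\{a_ia_j=0,\ i\neq j\}$, which has length $n+1$. This is a contradiction.

\medskip
Write $R=S/I_C$ with $S=\Sym R_1$. The Hilbert function gives $\dim(I_C)_2=\binom n2$. A quadric through $C$ contains every trisecant line, and it contains the Veronese surface if $C$ is a plane quintic. So in the cases listed in (ii) the ring $R$ is not quadratic, and hence not Koszul.

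It remains to assume that $R$ is not Koszul, and to show that $C$ is trigonal or a plane quintic and has the properties stated in (ii). By Theorem~\ref{dich} there is an Artinian reduction $A=R/UR$ with an orthogonal basis $a_1,\dots,a_n$.

\medskip\noindent
{\bf Step 2:} {\em The generators of $I_C$.}

The squares $a_i^2$ form a basis of $A_2$, and $a_i^3\neq0$ by duality. After rescaling, all the $a_i^3$ are equal. Comparing Hilbert functions, we see that the ideal of $A$ is minimally generated by the $\binom n2$ monomials $a_ia_j$ with $i<j$ and the $n-1$ cubics $a_i^3-a_1^3$ with $i>1$. Hence $I_C$ is minimally generated by $\binom n2$ quadrics and $g-3$ cubics.

\medskip\noindent
{\bf Step 3:} {\em The ideal $J$ generated by $(I_C)_2$ defines an integral surface $\Sigma$ of degree $n$.}

Since $U$ is regular on $R$, we have $I_C\cap US=UI_C$. Thus $(I_C)_2$ has a basis $f_{ij}$ reducing to the $a_ia_j$ modulo $U$, and every linear syzygy of the $a_ia_j$ lifts to a syzygy of the $f_{ij}$. The syzygies of the $a_ia_j$ are generated by the linear ones, so they all lift. Therefore $S/J$ is free over $\Ka[U]$. Its quotient by $U$ is the reduced coordinate ring of $n$ points. It follows that $S/J$ is reduced and Cohen--Macaulay, and that $\Sigma\subset\proj^{n+1}$ is a surface of degree $n$. By Hartshorne's connectedness theorem \cite{Ha}, $\Sigma$ is connected in codimension $1$.

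Suppose that $\Sigma$ is reducible. Removing a leaf from a spanning tree of its dual graph, we write $\Sigma=\Sigma_1\cup\Sigma_2$, where each $\Sigma_i$ is connected in codimension $1$ and the degrees satisfy $n_1+n_2=n$. Such a surface $\Sigma_i$ spans a linear space of dimension at most $n_i+1$. So the spaces $P$ and $N$ of linear forms vanishing on $\Sigma_1$ and $\Sigma_2$ have dimensions at least $n_2$ and $n_1$. Since $PN\subset J\subset I_C$, they form a critical pair of $R$. This contradicts Lemma~\ref{pairs}(i).

\medskip\noindent
{\bf Step 4:} {\em $C$ is trigonal or a plane quintic.}

By the classification of surfaces of minimal degree \cite{EH}, $\Sigma$ is the Veronese surface or a rational normal scroll, possibly a cone. In the first case $C$ is a divisor on $\proj^2$ of degree $10$ in the Veronese embedding, that is, a plane quintic.

In the second case $\Sigma$ is defined by the $2\times2$ minors of a $1$-generic matrix of linear forms
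$$\begin{pmatrix}v_1&\cdots&v_n\\ w_1&\cdots&w_n\end{pmatrix}.$$
After a general change of rows, the line $L=\{v_1=\dots=v_n=0\}$ meets $C$ in a finite scheme $Z$. After a general change of columns, $v_1$ is a nonzerodivisor on $C$. The $v_j$ generate $\sI_Z\om_C$, and multiplication by the nonconstant function $w_1/v_1$ sends $v_j$ to $w_j$. Hence
$$h^1(\sI_Z\om_C)=\dim\Hom(\sI_Z\om_C,\om_C)\geq2,$$
so $H^0(\om_C)\to H^0({\om_C}_{|Z})$ is not surjective. As $\om_C$ is very ample, $Z$ has length at least $3$. By Step 2 some cubic through $C$ does not contain $L$, so the length is exactly $3$.
\end{pf}

\section{On reduced curves and reduced Gorenstein algebras}

\begin{pf}[ of Theorem~\ref{reduced}]
Koszul algebras are quadratic, and (c) implies (a) by Theorem~\ref{main}. Assume (b). Then $\om_C$ is very ample, so $C$ is not honestly hyperelliptic and Lemma~\ref{type} applies. As observed in \S5, $C$ is neither trigonal nor a plane quintic.

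Let $B$ be a proper subcurve and put $P=H^0(\om_B)$ and $N=H^0(\om_{B'})$. Then $PN=0$, and $P\cap N=0$ because $C$ is reduced. By (\ref{genus}),
$$\dim P+\dim N\geq p_a(B)+p_a(B')=g+1-B\cdot B'.$$
The scheme $Z=B\cap B'$ has length $B\cdot B'$, and $P\oplus N$ vanishes on it. So $Z$ does not impose independent conditions on $H^0(\om_C)$, and very ampleness gives $B\cdot B'\geq3$.

Suppose that $B\cdot B'=3$. Both genera are nonnegative, since $\om_C$ is ample. If both were positive, $(P,N)$ would be a critical pair, contradicting Lemma~\ref{sum}. Hence $C$ is essentially $4$-connected.
\end{pf}

\begin{pf}[ of Corollary~\ref{crv}]
Such an algebra $R$ has positive dimension and $h$-vector $(1,n,n,1)$. We have $n\geq2$, since $n=1$ gives a quartic hypersurface. If $\dim R\geq2$, the quotient by a general linear form is Cohen--Macaulay and, by Bertini's theorem, generically reduced. So it is reduced, and we may assume $\dim R=1$.

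Now $R$ is of canonical type. A critical pair would satisfy $P\cap N=0$, so there is none by Lemma~\ref{sum}. Thus $R$ is stable by Lemma~\ref{pairs}(ii). By Lemma~\ref{sum} again, no Artinian reduction has an orthogonal basis. Theorem~\ref{dich} shows that $R$ is Koszul.
\end{pf}

We do not classify the non-reduced curves with quadratic or Koszul canonical ring outside the essentially $4$-connected range. There the intersection numbers no longer decide the question, as the following example in characteristic $0$ shows.

Let $\Gamma$ be a smooth non-hyperelliptic curve of genus $b\geq4$, let $\sN$ be a line bundle of degree $3$ on it, and let $C=2\Gamma$ be the doubled zero section in the total space of $\sN$. Then $C$ is $3$-connected but not essentially $4$-connected. With $L=\om_\Gamma\otimes\sN$, the ring $R(C,\om_C)$ is the trivial square-zero extension of $R(\Gamma,L)$ by the module $M=\bigoplus_kH^0(\om_\Gamma\otimes L^{k-1})$.

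By \cite[Thm.~2]{GL}, $R(\Gamma,L)$ is quadratic if and only if $h^0(\sN)=0$. In that case $\Gamma\subset\proj^{b+1}$ lies on no surface of minimal degree, since it has odd degree, has no trisecant line and is not hyperelliptic. Green's $K_{p,1}$ theorem \cite[Thm.~3.c.1]{Gr} then gives $K_{b,1}(\Gamma,L)=K_{b-1,1}(\Gamma,L)=0$. By duality $M$ is generated in degree $1$ with linear relations. Hence $R(C,\om_C)$ is quadratic if and only if $h^0(\sN)=0$.

\end{document}
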